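\documentclass[11pt]{amsart}
\usepackage{amssymb}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Integral cohomology of Milnor fibers]{Integral cohomology of Milnor fibers\\ of reflection discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
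\subjclass{Primary 20F55;\, Secondary 20F36, 32S55}
\keywords{Milnor fibers, finite reflection groups, Artin groups, divided powers}

\begin{abstract}
For a finite real reflection group, Brady, Falk and Watt gave a chain complex of non-crossing partitions which computes the integral homology of the Milnor fiber of the discriminant. We determine this homology in closed form in the two remaining infinite families, $B_n$ and $D_n$, and find that its torsion has squarefree exponent. The formulas come from a splitting theorem which applies to every complex reflection group $G(de,e,n)$. At each prime it expresses the cohomology of the Milnor fiber, with its monodromy, as a direct sum of homology groups of explicit complexes of rank at most $2\log_2 n+2$.
\end{abstract}

\maketitle

\section{Introduction}

A quasi-homogeneous polynomial $g$ on $\C^n$ fibers the complement of its zero set over $\C^*$. The integral homology of the fiber $g^{-1}(1)$, with its monodromy, is a basic invariant of the singularity \cite{Mi}. Finite reflection groups supply classical examples. If $W$ is such a group acting on $\C^n$, then $W\backslash\C^n$ is an affine space, in which the image of the reflecting hyperplanes is cut out by a reduced quasi-homogeneous polynomial $P$, the discriminant. We write $F_P=P^{-1}(1)$.

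For irreducible real $W$, Brady, Falk and Watt \cite{BFW} built a finite model of $F_P$ from non-crossing partitions. They deduced that $H_*(F_P,\zed)$ is the homology of a chain complex whose terms are the top homology groups of truncations of the non-crossing partition lattice. This complex was made more explicit in \cite{Zh,LZ}, but its size is exponential in $n$ and it does not display its homology. The rational cohomology of $F_P$ is known for all real $W$ \cite{Mar,DPS,DPSS}. Over $\zed$ the answer is known for the exceptional real groups \cite{CS04}, in type $A$ \cite{Ca06}, and in the top degree \cite{DSS}. To our knowledge it has remained open in types $B$ and $D$. For non-real groups there are machine computations in exceptional cases \cite{Marin}. The related problem of the homology of the complement of the discriminant is treated in \cite{CM,CS18,BCCS,We}.

In this paper we compute $H^*(F_P,\zed)$ in types $B_n$ and $D_n$, for all $n$ and in all degrees. Theorem~\ref{main} writes its localization at each maximal ideal of the monodromy ring as an explicit direct sum of cyclic modules. Together with \cite{CS04,Ca06} and the elementary dihedral case, this evaluates the chain complex of \cite{BFW} for every group for which it was defined. In the classical types there is no element of order $p^2$, for any prime $p$.

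The computation rests on a splitting theorem, Theorem~\ref{split}, for the cochain complex of the Artin group of type $B$ with rank one coefficients. It is an integral counterpart of the rational two-parameter calculation in \cite{CMS}. It applies to all the groups $G(de,e,n)$, real or not (Corollary~\ref{all}), and in that generality torsion of order $p^k$ occurs for every $k$ (Example~\ref{higher}). For the non-real groups we obtain explicit small complexes but do not diagonalize them. We do not treat the exceptional non-real groups or the Milnor fiber of the arrangement itself.

\section{Chain complexes for Artin groups of type $B$}

\subsection{Background}\label{background}
Let $O$ be a commutative ring, $q$ a unit of $O$, and $u=(u_0,u_1,\dots)$ any sequence in $O$. Write $[k]=1+q+\dots+q^{k-1}$, write $\qb{k}{j}$ for the $q$-binomial coefficient, and write $\phi_k$ for the value at $q$ of the $k$th cyclotomic polynomial. Define a graded algebra $\Gamma=\bigoplus_{k\ge0}Ox_k$ and a graded $\Gamma$-module $M=\bigoplus_{j\geq 0}Ov_j$ by
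\[x_jx_k=\qb{j+k}{j}x_{j+k},\qquad v_jx_k=\qb{j+k}{j}u_ju_{j+1}\cdots u_{j+k-1}\,v_{j+k}.\]
We call this grading the \textbf{weight}. Let $C_n(q,u)$ be the weight $n$ part of the normalized bar complex for $\operatorname{Tor}^\Gamma(M,O)$. In degree $t$ it has basis $v_j[x_{c_1}|\cdots|x_{c_t}]$, where $c_i\geq1$ and $j+\sum c_i=n$. Let $C^A_n(q)$ be the analogous complex with $M$ replaced by the trivial module $O$.

Let $G$ be the Artin group of type $B_n$, with standard generators $\sigma_0,\dots,\sigma_{n-1}$ numbered so that $\sigma_1,\dots,\sigma_{n-1}$ generate the braid group $\Br_n$. By \cite{Sa} there is a free resolution of $\zed$ over $\zed G$ with basis $e_J$, for $J\subseteq\{0,\dots,n-1\}$, and boundary
\begin{equation}\label{salvetti}
\partial e_J=\sum_{a\in J}(-1)^{\#\{b\in J\,:\,b<a\}}\Big(\sum_w(-1)^{\ell(w)}\tilde w\Big)e_{J-a}.
\end{equation}
Here $w$ runs over the minimal representatives of the cosets $W_J/W_{J-a}$ of parabolic subgroups of the Coxeter group, and $\tilde w$ is the positive lift of $w$. The subsets not containing $0$ give the corresponding resolution for $\Br_n$.

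Suppose that $\sigma_0$ acts on $O$ by a unit $\tau$ and the other generators act by $-q$. Put $u_c=1-\tau q^c$. The inner sum in \eqref{salvetti} becomes a quotient of weighted Poincar\'e polynomials, and the polynomial for $B_j$ is $[1][2]\cdots[j]\,u_0\cdots u_{j-1}$; see \cite{CMS}. Match the subset $J$ for which $W_J=B_j\times \mathfrak S_{c_1}\times\dots\times \mathfrak S_{c_t}$ with $\pm v_j[x_{c_1}|\cdots|x_{c_t}]$. This identifies the cochain complex with the bar complex, so
\begin{equation}\label{bar}
H^{n-t}(G,O)\cong H_t(C_n(q,u)),\qquad H^{n-t}(\Br_n,O)\cong H_t(C^A_n(q)).
\end{equation}
The use of $\Gamma$ in type $A$ is due to Markaryan \cite{Mar} and underlies \cite{Ca06}. Quantum shuffle algebras are applied to type $B$ in \cite{Ho}.

\subsection{Localization}\label{local}
Now let $O$ be Noetherian and local, with maximal ideal $\mm$ and finite residue field $\F$ of characteristic $p$. We write $x\sim y$ if $x$ is a unit multiple of $y$. Let $m$ be the order of $q$ in $\F^*$. Then $\phi_k\in\mm$ exactly when $k=mp^a$ for some $a\ge 0$. List those $k$ which exceed $1$ as $m_1<m_2<\cdots$, and put
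\[m_0=1,\qquad \pi_l=\phi_{m_l}\quad(l\ge1).\]
For $l\ge2$ we have $m_l=pm_{l-1}$ and $\pi_l\sim\sum_{a<p}q^{am_{l-1}}$. Therefore
\begin{equation}\label{cong}
\pi_l\sim p \ \text{ modulo } q^{m_{l-1}}-1,\ \text{ and hence modulo each $\pi_i$ with $i<l$.}
\end{equation}

For a complex $C$, let $C[k]$ denote $C$ with its degrees raised by $k$. Let $K(y)$ be the complex $O\xrightarrow{\,y\,}O$ in degrees $1$ and $0$. By a \textbf{partition} $\lambda$ we always mean one whose parts lie among $m_1,m_2,\dots$. Its size is $|\lambda|$. If $m_l$ occurs $k_l$ times in $\lambda$, put
\[K(\lambda)=\bigotimes_{k_l>0}K(\pi_l)[2k_l-1],\]
so that $K(\emptyset)=O$.

Fix $n\ge1$ and let $L$ be the largest index with $m_L\le n$. Consider variables in the order
\[\xi_0,\ \eta_1,\ \xi_1,\ \eta_2,\ \dots,\ \eta_L,\ \xi_L.\]
The $\xi_l$ are exterior variables of degree $1$, the $\eta_l$ are divided power variables of degree $2$, and $\xi_l$ and $\eta_l$ have weight $m_l$. Let $X$ be the $\zed$-algebra on these variables, with differential
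\[\partial\xi_l=1,\qquad\partial\eta_l^{(k)}=(\xi_{l-1}-\xi_l)\eta_l^{(k-1)}.\]
For a monomial $\mu$, let $w(\mu)$ be its weight, and let $w_l(\mu)$ be the weight of the part of $\mu$ in the variables $\xi_0,\eta_1,\dots,\xi_{l-1},\eta_l$. Put
\[\delta_l(\mu)=\fl{n/m_l}-\fl{(n-w_l(\mu))/m_l}\qquad(1\le l\le L).\]

\begin{definition}
Write $\nu\preceq\mu$ if $w(\nu)\le w(\mu)$ and $\delta_l(\nu)\le\delta_l(\mu)$ for all $l$. An additive map $f\colon X\to X$ is \textbf{filtered} if it has the form $f(\mu)=\sum_{\nu\preceq\mu}a_{\mu\nu}\nu$. Let $X_O$ be the free $O$-module on the monomials of weight at most $n$. The \textbf{realization} of a filtered map $f$ is the endomorphism of $X_O$ given by
\[f_O(\mu)=\sum_\nu a_{\mu\nu}\prod_l\pi_l^{\delta_l(\mu)-\delta_l(\nu)}\prod_{w(\nu)<t\le w(\mu)}u_{n-t}\cdot\nu.\]
\end{definition}

Realization respects sums, identities and composition.

\begin{lemma}\label{tate}
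The map $\partial$ is filtered, and $C_n(q,u)$ is homotopy equivalent to $(X_O,\partial_O)$.
\end{lemma}

\begin{proof}
We have $[1]\cdots[k]\sim\prod_l\pi_l^{\fl{k/m_l}}$. After rescaling the $x_k$ and $v_j$ by units, we may thus replace $\qb{j+k}{j}$ in the definitions of $\Gamma$ and $M$ by
\begin{equation}\label{carry}
\prod_l\pi_l^{\fl{(j+k)/m_l}-\fl{j/m_l}-\fl{k/m_l}}.
\end{equation}
Put $\rho_l=m_l/m_{l-1}$ and
\[\Gamma'=O[\gamma_0,\dots,\gamma_L]/(\gamma_{l-1}^{\rho_l}-\pi_l\gamma_l : 1\le l\le L).\]
Taken in the order $l=L,\dots,1$, each relation is monic in a new variable. So the relations form a regular sequence, and the monomials $\prod\gamma_l^{a_l}$ with $a_{l-1}<\rho_l$ for $1\le l\le L$ form a basis of $\Gamma'$. It follows that $\gamma_l\mapsto x_{m_l}$ defines a homomorphism $\Gamma'\to\Gamma$ which is bijective in weights at most $n$.

Tate's theorem \cite[Theorem 4]{Ta} concerns regular sequences $(t_i)$ and $(a_j)$ in a Noetherian ring $Q$, with $a_j=\sum c_{ji}t_i$. It states that a free resolution of $Q/(t)$ over $Q/(a)$ is obtained by adjoining exterior variables $T_i$ with $\partial T_i=t_i$ and divided power variables $S_j$ with $\partial S_j=\sum c_{ji}T_i$. Here it gives the resolution of $O$ over $\Gamma'$ with
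\begin{equation}\label{res}
\partial\xi_l=\gamma_l,\qquad\partial\eta_l=\gamma_{l-1}^{\rho_l-1}\xi_{l-1}-\pi_l\xi_l.
\end{equation}
Tensor this with $M$ and take the weight $n$ part. The result is homotopy equivalent to $C_n(q,u)$ and has basis $v_j\mu$, where $j=n-w(\mu)\ge0$.

It remains to compare coefficients. The substitution $\eta_a\mapsto\xi_a$ carries the coefficient $-\pi_a$. It lowers $\delta_a$ by one and preserves $w$ and the other $\delta_l$. The substitutions $\xi_a\mapsto1$ and $\eta_{a+1}\mapsto\xi_a$ multiply $v_j$ by $x_k$, where $k=m_a$ and $k=m_{a+1}-m_a$ respectively. They lower $w$ by $k$, lower $w_l$ by $k$ for $l>a$, and preserve the other $w_l$. Since $n-w_l(\mu)\equiv j \pmod{m_l}$, the drop in $\delta_l$ is the exponent of $\pi_l$ in \eqref{carry}. The factors $u_j\cdots u_{j+k-1}$ also agree with those in the realization.
\end{proof}

\begin{example}
If we tensor \eqref{res} with the trivial module, only the terms $\eta_l\mapsto-\pi_l\xi_l$ survive. Hence
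\begin{equation}\label{typeA}
C_n^A(q)\simeq\bigoplus_{|\lambda|=n}K(\lambda)\ \oplus\bigoplus_{|\lambda|=n-1}K(\lambda)[1].
\end{equation}
This is a chain level form of Callegaro's computation in type $A$ \cite{Ca06}.
\end{example}

\section{Discriminants and Milnor fibers}

\subsection{The discriminant of $G(de,e,n)$}
Let $W=G(de,e,n)$, with $n\ge2$ and $de\ge2$. Types $B_n$ and $D_n$ are $G(2,1,n)$ and $G(2,2,n)$. Sending $z\in\C^n$ to $f(T)=\prod_i(T+z_i^{de})$ and $y=(z_1\cdots z_n)^d$ identifies $W\backslash\C^n$ with the space of pairs $(f,y)$, where $f$ is monic of degree $n$ and $f(0)=y^e$. The discriminant is $P=y\disc f$ if $d>1$, and $P=\disc f$ if $d=1$. The space $Y=\{f: f(0)\disc f\ne0\}$ is a $K(G,1)$, with $\sigma_0$ a meridian of $f(0)=0$ and the other $\sigma_i$ meridians of $\disc f=0$.

\subsection{Cohomology of the fiber}
Put $R=\zed[s^{\pm1}]$, and regard it as the local system on $\C^*$ with monodromy $s$. The following degree shift is well known; compare \cite{Ca05}.

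\begin{lemma}\label{wang}
Let $g\colon Z\to\C^*$ be a fiber bundle whose fiber $F$ has the homotopy type of a finite complex. Then $H^{i+1}(Z,g^*R)\cong H^i(F,\zed)$, and $s$ acts as the monodromy, suitably oriented.
\end{lemma}

\begin{proof}
The Wang sequence involves the endomorphism $sh^{-1}-1$ of $H^i(F,\zed)\otimes R$, where $h$ is the monodromy. This map is injective, with cokernel $H^i(F,\zed)$.
\end{proof}

\begin{proposition}\label{fiber}
Let $W=G(de,e,n)$.
\begin{enumerate}
\item If $d>1$, put $S=R$, $q=-s^e$ and $u_c=1-sq^c$. Then
\[H^{n-1-t}(F_P,\zed)\cong H_t(C_n(q,u)),\]
and the monodromy acts as $s^e$.
\item If $d=1$, put $S=R[\tau]/(1+\tau+\dots+\tau^{e-1})$, $q=-s$, $u_0=1$, and $u_c=1-\tau q^c$ for $c\ge1$. Then
\[H^{n-1-t}(F_P,\zed)\cong H_t(C_n(q,u))\oplus H_t(C^A_n(q)),\]
and the monodromy acts as $s$.
\end{enumerate}
Here $C_n(q,u)$ is formed over $S$, and $C^A_n(q)$ over $R$.
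\end{proposition}

\begin{proof}
(1) Eliminating $y$ identifies $F_P$ with the Milnor fiber of $g=f(0)(\disc f)^e$. As $g=P^e$, the monodromy of $P$ is the $e$th power of that of $g$. We have $g_*(\sigma_0)=1$ and $g_*(\sigma_i)=e$ for $i\geq 1$. Now apply Lemma~\ref{wang} to $Y$ and use \eqref{bar}.

(2) We follow the description of the complement by superelliptic curves used in \cite{CS18}, and relate the Burau module to type $B$ in the spirit of \cite{Ch}. Recall that $G=N\rtimes\Br_n$, where $N$ is free on conjugates $y_1,\dots,y_n$ of $\sigma_0$. Let $Z=\{P\ne0\}$. By translating the variable of $f$, we identify $Z\times\C$ with a bundle over $\{f:\disc f\ne0\}$ whose fiber is the affine curve $\Sigma=\{(T,y):y^e=f(T)\}$. So $Z$ is aspherical. It is obtained from an $e$-fold cyclic cover of $Y$ by filling in the divisor $y=0$. Hence $\pi_1(Z)=\pi_1(\Sigma)\rtimes\Br_n$, where $\pi_1(\Sigma)$ is the quotient of $N'=\ker(N\to\zed/e)$ by the conjugates of the $y_i^e$. This group is free and acts trivially on $R$. The spectral sequence of the split extension gives
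\begin{equation}\label{lhs}
H^i(Z,R)\cong H^i(\Br_n,R)\oplus H^{i-1}\big(\Br_n,\Hom(H_1(\Sigma),R)\big).
\end{equation}

Put $\Lambda=\zed[\tau^{\pm1}]$ and $\kappa=1+\tau+\dots+\tau^{e-1}$. Apply the homomorphism $\zed G\to\Lambda[\Br_n]$, $\sigma_0\mapsto\tau$, to \eqref{salvetti}. We get a complex $\mathcal D$ of free $\Lambda[\Br_n]$-modules which computes $H_*(N,\Lambda)$. The subcomplex $\mathcal D'$ spanned by the $e_J$ with $0\notin J$ resolves $\Lambda$. The quotient $\mathcal D/\mathcal D'$ computes the homology of $N$ relative to the trivial subgroup. This is a free $\Lambda$-module $\mathcal B$ on $y_1,\dots,y_n$, in degree $1$. The connecting map $\mathcal B\to\Lambda$ is $(\tau-1)\epsilon$, where $\epsilon(y_i)=1$.

The simple reflection $s_0$ is not conjugate to any other simple reflection. So left multiplication by $s_0$ permutes the minimal representatives of $W_J/W_{J-0}$, and the coefficient of $e_{J-0}$ in $\partial e_J$ is divisible by $1-\tau$. Divide all these coefficients by $1-\tau$. The result is a complex $\widetilde{\mathcal D}$ whose connecting map is $-\epsilon$. Its only homology is therefore the free $\Lambda$-module $\mathcal B_0=\ker\epsilon=H_1(N,\Lambda)$, in degree $1$. Thus $\widetilde{\mathcal D}/\kappa$ is a complex of free $\zed[\Br_n]$-modules whose only homology is $\mathcal B_0/\kappa\mathcal B_0$, in degree $1$.

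On the other hand, $H_1(N')$ is the kernel of the map $\mathcal B/(\tau^e-1)\to\Lambda/(\tau^e-1)$ induced by $(\tau-1)\epsilon$. This kernel is $(\mathcal B_0+\kappa\mathcal B)/(\tau^e-1)\mathcal B$, and in it $y_i^e$ is represented by $\kappa y_i$. So $H_1(\Sigma)\cong\mathcal B_0/\kappa\mathcal B_0$, equivariantly. The last term of \eqref{lhs} is therefore the $i$th cohomology of $\Hom_{\Br_n}(\widetilde{\mathcal D}/\kappa,R)$.

Since $\kappa$ is monic, $\Hom(\Lambda/\kappa,R)\cong S$ as $S$-modules. So this cochain complex is the one in \eqref{bar}, formed over $S$, with the factor $u_0=1-\tau$ replaced by $1$. Lemma~\ref{wang} completes the proof.
\end{proof}

\begin{remark}\label{determine}
If an $S$-module $H$ is finitely generated over $\zed$, then its $p$-adic completion is the direct sum of the completions of the $H_\mm$ with $p\in\mm$. So the localizations at maximal ideals determine $H$ as an abelian group, and determine the monodromy on each $p$-adic completion. The rings $S_\mm$ satisfy the hypotheses of subsection~\ref{local}.
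\end{remark}

\section{Small model for the complex $C_n(q,u)$}

We return to the setting of subsection~\ref{local}, with $u$ arbitrary. For $j\geq1$ let $r(j)$ be the largest index $l$ with $m_l\mid j$, and put $r=r(n)$.

\begin{definition}\label{E}
For $j\ge1$ put
\[U_0=u_{j-1},\qquad U_a=\prod_{m_{a-1}<t\le m_a}u_{j-t}\quad(1\le a\le r(j)).\]
Let $E(j)$ be the free complex with basis $1$ in degree $0$, basis $\xi_0,\dots,\xi_{r(j)}$ in degree $1$, basis $\eta_1,\dots,\eta_{r(j)}$ in degree $2$, and boundary
\[\partial\xi_a=U_0\cdots U_a\,\pi_{a+1}\cdots\pi_{r(j)},\qquad\partial\eta_a=U_a\xi_{a-1}-\pi_a\xi_a.\]
For $1\le i\le r(j)$, let $E(j,i)$ be the complex with basis $\xi_0,\dots,\xi_{i-1},\eta_1,\dots,\eta_i$ and the same formula for $\partial\eta_a$, with $\xi_i$ read as $0$.

Let $|\lambda|<n$ and $j=n-|\lambda|$. If the smallest part of $\lambda$ is $m_i$ and $m_i\mid n$, put $E_\lambda=E(j,i)$. Otherwise, and also for $\lambda=\emptyset$, put $E_\lambda=E(j)$; in this case $r(j)=r$.
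\end{definition}

We first find these complexes inside $X$, and then remove the terms of $\partial$ that connect them. Let $X_l\subseteq X$ be the subcomplex in the variables up to $\xi_l$. On $X_l$, each $\delta_a$ with $a>l$ is a non-decreasing function of $w$.

Let $A_t$ be the subcomplex spanned by $1,\xi_0,\eta_1,\dots,\eta_t,\xi_t$, and let $A'_t$ be its quotient by the span of $1$ and $\xi_t$. Both are contractible, by the homotopy
\[h(1)=\xi_t,\qquad h(\xi_a)=\eta_{a+1}+\dots+\eta_t,\qquad h(\eta_a)=0.\]
For a partition with multiplicities $k_a$, let $K_\lambda$ be the tensor product, over those $a$ with $k_a>0$, of the two-term complexes $\eta_a^{(k_a)}\mapsto-\xi_a\eta_a^{(k_a-1)}$. If the parts of $\lambda$ are at most $m_l$, define the \textbf{block} of $\lambda$ in $X_l$ to be
\[B_\lambda=\begin{cases}A'_i\otimes K_\lambda&\text{if the smallest part of $\lambda$ is $m_i$ with $i\le r$,}\\
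A_{\min(l,r)}\otimes K_\lambda&\text{otherwise.}\end{cases}\]
We identify the basis element $g\otimes\kappa$ with the monomial $g\kappa$, dropping the integer factor in a product $\eta_i\eta_i^{(k)}$.

Every monomial of $X_l$ lies in exactly one block. Indeed, $g$ is its first variable if that variable is among $\xi_0,\dots,\xi_r$, and $g=1$ otherwise. Let $\partial_l$ be the direct sum of the differentials of the blocks. Every term of $\partial_l\mu$ is a term of $\partial\mu$, so $\partial_l$ is filtered. Writing $h$ for $h\otimes1$, we have $\partial_lh+h\partial_l=1$.

\begin{lemma}\label{blocks}
Let $B_\lambda=A\otimes K_\lambda$ be a block of $X_l$, where $A=A_t$ or $A=A'_t$.
\begin{enumerate}
\item Its weights lie in $[\,|\lambda|,|\lambda|+m_t]$, and $h$ increases none of $\delta_1,\dots,\delta_l$.
\item Let $l=L$. If $|\lambda|\ge n$, all weights in $B_\lambda$ exceed $n$. If $|\lambda|<n$, none does, and the realization of $B_\lambda$ is $E_\lambda\otimes K(\lambda)$.
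\end{enumerate}
\end{lemma}

\begin{proof}
The range of weights is clear. Since $t\le r$, we have $\delta_a=\lceil w_a/m_a\rceil$ for $a\le t$. Suppose that $a<t$, or that $a=t$ and $A=A_t$. Then $\delta_a(g\otimes\kappa)$ is $1$ if $g$ is one of the variables $\xi_0,\dots,\eta_a$, and is $0$ otherwise. The map $h$ does not increase this number.

For the remaining $a\le l$ we have $w_a(g\otimes\kappa)=w(g)+w_a(\kappa)$, and we claim that $\delta_a$ does not depend on $g$. If $A=A'_t$, this holds because $m_t$ divides $n-w_a(\kappa)$ and $0<w(g)\le m_t$. If $A=A_t$, then $t=r$. The claim then holds because $n-w_a(\kappa)$ is divisible by $m_r$ but not by $m_{r+1}$, and $0\le w(g)\le m_r$. This proves (1).

The same two observations, with $|\lambda|$ in place of $w_a(\kappa)$, give the assertions about weights in (2). Finally, the values of $\delta_a$ just found give the coefficients of Definition~\ref{E}, and the substitution $\eta_a\mapsto\xi_a$ in $K_\lambda$ is realized by $\pi_a$.
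\end{proof}

\begin{theorem}\label{split}
Let $O$ be a Noetherian local ring with finite residue field, $q$ a unit, and $u$ any sequence in $O$. For every $n\geq1$ there is a chain homotopy equivalence
\[C_n(q,u)\simeq\bigoplus_{|\lambda|<n}E_\lambda\otimes K(\lambda).\]
\end{theorem}

\begin{proof}
We construct, by induction on $l$, a degree-preserving filtered automorphism $\Phi_l$ of $X_l$ which has a filtered inverse, fixes $A_{\min(l,r)}$ pointwise, and satisfies $\Phi_l\partial=\partial_l\Phi_l$. The theorem follows by realizing $\Phi_L$ and applying Lemmas~\ref{tate} and~\ref{blocks}. Take $\Phi_0=1$.

Let $l\ge1$. Write the monomials of $X_l$ as $b\kappa$, where $b\in X_{l-1}$ and $\kappa$ is a monomial in $\eta_l,\xi_l$. For fixed $\kappa$, each $\delta_a(b\kappa)$ with $a\ge l$ is a non-decreasing function of $w(b)$. So $\Phi_{l-1}\otimes1$ and its inverse are filtered. Conjugating $\partial$ by this map gives a filtered differential
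\begin{equation}\label{conj}
\tilde\partial(b\kappa)=(\partial_{l-1}b)\kappa\pm b\,\partial'\kappa\pm b\,\kappa_\xi\pm\theta(b)\,\kappa_\eta.
\end{equation}
Here $\partial'$ is the differential $\eta_l\mapsto-\xi_l$. The terms $\kappa_\xi$ and $\kappa_\eta$ are obtained by deleting $\xi_l$ and by lowering the exponent of $\eta_l$, and are zero if this is impossible. The map $\theta$ is the conjugate of multiplication by $\xi_{l-1}$, so it raises weights by at most $m_{l-1}$. If $l\le r$, then $\theta(1)=\xi_{l-1}$.

Put $\varepsilon=\tilde\partial-\partial_l$. This map is filtered and vanishes on $A_{\min(l,r)}$. Call the multiplicity of $m_l$ in $\lambda$ the \emph{height} of $B_\lambda$.

\smallskip\noindent
\emph{Claim.} If $\nu$ occurs in $\varepsilon(\mu)$, then the block of $\nu$ has smaller height than the block of $\mu$, and all weights in the block of $\nu$ are at most $w(\mu)$.

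\smallskip
Write $\mu=b\kappa$ with $w(\kappa)=km_l$. We may assume $k\geq1$, since otherwise $\varepsilon(\mu)=0$. The last two terms of \eqref{conj} involve monomials $b'\kappa'$ with
\[w(b')\le w(b)+m_{l-1},\qquad w(\kappa')=(k-1)m_l.\]

Suppose first that $l>r$. Each block of $X_l$ is then a block of $X_{l-1}$ tensored with the span of the $\kappa$ of a given weight, and $\varepsilon(\mu)$ consists of the last two terms of \eqref{conj}. The height drops from $k$ to $k-1$. By Lemma~\ref{blocks}(1), the weights in the block of $b'\kappa'$ are at most
\begin{equation}\label{estimate}
w(b)+2m_{l-1}+(k-1)m_l\le w(b)+km_l=w(\mu).
\end{equation}

Now suppose that $l\le r$. The only difference is that the monomials $b\kappa$ with $b\in A_{l-1}$ are regrouped. They form the block $A_l$, of height $0$, and one block of the form $A'_l\otimes K_\lambda$ of each positive height. Such a block of height $k'\geq0$ has weights at most $(k'+1)m_l$.

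If $b=1$, then $\varepsilon(\mu)=0$ unless $\mu=\xi_l\eta_l^{(k-1)}$ with $k\ge2$. In that case $\varepsilon(\mu)=\eta_l^{(k-1)}$. The height drops from $k-1$ to $k-2$, and the claim holds.

If $b\ne1$, then $\mu$ has height $k$. The monomials of $\varepsilon(\mu)$ are the $b'\kappa'$ above, together with $\kappa$ itself when $b$ is one of the $\xi_a$. Those $b'\kappa'$ with $b'\notin A_{l-1}$ have height $k-1$ and satisfy \eqref{estimate}. The others, and $\kappa$, lie in regrouped blocks of height at most $k-1$, whose weights are at most $km_l\le w(\mu)$. This proves the claim.

\smallskip
The homotopy $h$ preserves blocks. By the claim and Lemma~\ref{blocks}(1), the map $h\varepsilon$ increases none of $w,\delta_1,\dots,\delta_l$, so it is filtered. It also lowers heights. Hence $\Psi=1+h\varepsilon$ is filtered, with filtered inverse $\sum_{a\ge0}(-h\varepsilon)^a$. From $\tilde\partial^2=\partial_l^2=0$ we get $\partial_l\varepsilon=-\varepsilon\tilde\partial$. The usual computation of homological perturbation theory now gives
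\[\partial_l\Psi=\partial_l+(1-h\partial_l)\varepsilon=\tilde\partial+h\varepsilon\tilde\partial=\Psi\tilde\partial.\]
So $\Phi_l=\Psi\circ(\Phi_{l-1}\otimes1)$ has the required properties.
\end{proof}

To record degrees, we write $Hz^t$ for a module $H$ placed in degree $t$, and we read sums as direct sums. For $\lambda\ne\emptyset$, let $c$ be the number of distinct parts, let $\beta$ be twice the number of parts minus $c$, and put $V_\lambda=O/(\pi_i)$, where $m_i$ is the smallest part.

Let $O=S_\mm$ with $S$ as in Proposition~\ref{fiber}. Since $S$ is free over $\zed[q^{\pm1}]$, the elements $\pi_i,p$ form a regular sequence. By \eqref{cong} there is thus a quasi-isomorphism
\begin{equation}\label{koszul}
K(\lambda)\simeq V_\lambda\otimes K(p)^{\otimes(c-1)}[\beta].
\end{equation}
Moreover $K(p)\otimes K(p)\cong K(p)\otimes K(0)$. Hence $K(\lambda)$ is quasi-isomorphic to the following graded module, with zero differential:
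\[Y_\lambda=\begin{cases}V_\lambda\, z^\beta&\text{if $c=1$,}\\ (V_\lambda/p)\,z^\beta(1+z)^{c-2}&\text{if $c\ge2$.}\end{cases}\]

\begin{corollary}\label{all}
Let $W=G(de,e,n)$, let $S,q,u$ be as in Proposition~\ref{fiber}, and let $\mm$ be a maximal ideal of $S$. Then
\[H_*(C_n(q,u))_\mm\cong H_*(E(n))\ \oplus\bigoplus_{0<|\lambda|<n}H_*(E_\lambda\otimes Y_\lambda).\]
Each $E_\lambda$ has rank at most $2\log_2n+2$. With Proposition~\ref{fiber} and \eqref{typeA}, this gives $H^*(F_P,\zed)$ at every prime.\qed
\end{corollary}

\begin{example}\label{higher}
Let $d>1$, let $p$ be an odd prime dividing $e$, and let $n=2p^k$ with $k\geq 1$. Take $\mm=(p,s-1)$, so that $m_l=2p^{l-1}$ and $r=k+1$. Here $u_c$ is a unit for odd $c$, and $u_c\sim s-1$ for even $c$. Also $s-1$ divides $\pi_1=1-s^e$. Only $E(n)$ contributes to degree $0$, so $H^{n-1}(F_P,\zed)_\mm\cong O/(s-1)J$, where
\[J=\big((s-1)^{p^{a-1}-1}\pi_{a+1}\cdots\pi_{k+1}:1\le a\le k+1\big).\]
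The ideal $J$ contains a power of $s-1$, and $O/(J,s-1)=\zed/p^k$ by \eqref{cong}. So $O/J$ is a finite group which maps onto $\zed/p^k$. It embeds in $O/(s-1)J$, and hence $H^{n-1}(F_P,\zed)$ has an element of order $p^k$.
\end{example}

\section{Structure and cohomology of $F_P$ in types $B$ and $D$}

Now let $W$ have type $B_n$ or $D_n$. Then $S=R=\zed[q^{\pm1}]$ with $q=-s$, and we take $O=R_\mm$. In type $B$ we have $u_c=1+q^{c+1}$. In type $D$ we have $u_0=1$ and $u_c=1+q^c$ for $c\ge1$. Each $V_\lambda$ is a localization of a cyclotomic ring of integers, and so is a discrete valuation ring. We use repeatedly that $\phi_k$ divides $1+q^c$ exactly when $k$ is even and $c\equiv k/2\pmod k$.

\begin{definition}
A positive integer is \textbf{active} if it is even (type $B$), or even and greater than $2$ (type $D$). A partition is active if all its parts are. For $j\ge1$ put
\[g_j=u_{j-1}\prod_{k\mid j,\ k\text{ active}}\phi_k .\]
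Call $j$ \textbf{exceptional} if the type is $D$, $p=2$, $m_1\mid j$ and $j>2m$. Put $I_j=g_j\mm$ if $j$ is exceptional, and $I_j=(g_j)$ otherwise. Let $N_j$ be a free resolution of $O/I_j$, and put $N_0=O$.
\end{definition}

In type $B$, $g_j$ is the product of the $\phi_k$ over the even divisors $k$ of $2j$.

\begin{proposition}\label{real}
There is a homotopy equivalence
\[C_n(q,u)\simeq Z_n\ \oplus\bigoplus_{\lambda\text{ active},\ |\lambda|\le n}N_{n-|\lambda|}\otimes K(\lambda).\]
Here $Z_n=0$ unless the type is $D$, $p=2$, and $n\equiv0$ or $1 \pmod{m_1}$. In that case $Z_n$ is the sum of the complexes $K(2)[\epsilon]\otimes K(\lambda)$ over all $\lambda$ which have $m_1$ as a part and satisfy $|\lambda|<n-m_1$, where $\epsilon=1$ if $m_1\mid n$ and $\epsilon=0$ otherwise.
\end{proposition}

\begin{proof}
If $p$ and $m$ are both odd, then all $u_c$ are units, no $m_l$ is active, and both sides are contractible. Otherwise $m_l$ is active for every $l\ge2$. Put $b=0$ if $m_1$ is active and $b=1$ if not. We simplify the summands in Theorem~\ref{split}, writing $j=n-|\lambda|$. When $m_i$ is a part of $\lambda$, the homotopy type of $E_\lambda\otimes K(\lambda)$ depends only on $E_\lambda$ modulo $\pi_i$.

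\smallskip\noindent
\emph{Inactive partitions.} Let $b=1$ and let $m_1$ be a part of $\lambda$. Then $E_\lambda$ is $K(U_1)[1]$ if $m_1\mid n$, and is $K(u_{j-1})$ if not. In type $B$ we have $p=2$ and $m>1$, and $u_c$ is a unit unless $m\mid c+1$. In type $D$ with $p$ odd we have $m=2$, and $u_c$ is a unit for even $c$. In both cases $E_\lambda$ is contractible.

In type $D$ with $p=2$, the element $u_c$ is a unit unless $c$ is a positive multiple of $m$. So $U_1\sim u_{j-m_1}$. Also $u_c\equiv2\pmod{\pi_1}$ when $c$ is a positive multiple of $m_1$. The summands which are not contractible are therefore those of $Z_n$.

\smallskip\noindent
\emph{Splitting $E(j)$.} If $r=0$, then $E_\lambda=K(g_j)$ for active $\lambda$, no $\lambda$ has size $n$, and we are done. So let $r\geq1$. We postpone the case in which the type is $D$, $p=2$, $m>1$ and $j=2m$.

We claim that for $b<a\le r(j)$ there is $\eta'_a$, equal to $\eta_a$ plus a multiple of $\eta_{a-1}$, such that
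\begin{equation}\label{triangular}
\partial\eta'_a=-\pi_a\xi'_a,\qquad \xi'_a\in\xi_a+\langle\xi_0,\dots,\xi_{a-1}\rangle .
\end{equation}
If $\pi_a\mid U_a$ we may take $\eta'_a=\eta_a$. This holds in type $B$, by the factor $u_{j-t}$ with $t=m_a/2+1$. It holds in type $D$ with $p$ odd, by the factor with $t=m_a/2>m_{a-1}$.

In type $D$ with $p=2$ we have $a\ge2$, and $\pi_a\mid U_{a-1}$ by the factor with $t=m_{a-1}$. Moreover $U_a\in(\pi_{a-1},\pi_a)$. Indeed, if $m_{a-1}$ is even, then $\pi_{a-1}$ divides the factor with $t=3m_{a-1}/2$. If $m_{a-1}$ is odd, then $a=2$, $m_1=m$, and $U_2$ has the factor $u_{j-2m}\in\mm=(\pi_1,\pi_2)$. Write $U_a=x\pi_{a-1}+y\pi_a$. Then
\[\partial(\eta_a+x\eta_{a-1})=\pi_a\big(x(U_{a-1}/\pi_a)\xi_{a-2}+y\xi_{a-1}-\xi_a\big),\]
which proves the claim.

Since $O$ is a domain, $\partial\xi'_a=0$. Let $N$ be the subcomplex of $E(j)$ spanned by $1$ and the $\xi_a,\eta_a$ with $a\le b$. Let $N^+$ be its quotient by its degree $0$ term. By \eqref{triangular},
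\begin{align}
E(j)&\cong N\oplus\bigoplus_{b<a\le r(j)}K(\pi_a)[1],\label{s1}\\
E(j,i)&\cong N^+\oplus O[2]\oplus\bigoplus_{b<a<i}K(\pi_a)[1]\quad\text{modulo $\pi_i$, for $i>b$.}\label{s2}
\end{align}

Next we check that $N\simeq N_j$. If $b=0$, then $N\cong K(g_j)$. If $b=1$, then $N$ has
\[\partial\eta_1=U_1\xi_0-\pi_1\xi_1,\qquad \partial\xi_0=\pi_1g,\qquad \partial\xi_1=U_1g,\qquad\text{where }g\sim g_j.\]
By the discussion of inactive partitions, $U_1$ is a unit unless $j$ is exceptional, and then $N\simeq K(g_j)$. For exceptional $j$ we have $(\pi_1,U_1)=(\pi_1,2)=\mm$. So $\pi_1,U_1$ is a regular sequence and $N$ resolves $O/g_j\mm$.

In the postponed case $r(j)=2$, the elements $U_0$ and $U_2$ are units, and $U_1\sim g_j\sim\pi_2$. Cancelling $\eta_2$ against $\xi_1$ gives $E(j)\simeq K(\pi_2)\oplus K(\pi_2)[1]$ and $E(j,2)\simeq K(\pi_2)[1]$. So \eqref{s1} and \eqref{s2} hold up to homotopy, with $N=K(g_j)$. In all cases the last differential of $N$ is divisible by $\pi_i$ for $b<i\le r(j)$.

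\smallskip\noindent
\emph{Regrouping.} Tensor \eqref{s1} or \eqref{s2} with $K(\lambda)$, for $\lambda$ active. The term $K(\pi_a)[1]$ gives $K(\lambda\cup m_a)$, and the term $O[2]$ gives $K(\lambda\cup m_i)$. In this way each nonempty active $\lambda'$, with $|\lambda'|\le n$ and with smallest part dividing $n$, occurs exactly once. It arises from the partition obtained by removing one smallest part.

If $|\lambda'|=n$, this term is $N_0\otimes K(\lambda')$, and all active partitions of size $n$ occur so. If $|\lambda'|<n$, it combines with the summand $N^+\otimes K(\lambda')$ belonging to $\lambda'$. The two together give $N\otimes K(\lambda')$, because the last differential of $N$ vanishes in $V_{\lambda'}$. The remaining active partitions already contribute $N\otimes K(\lambda)$, by \eqref{s1}.
\end{proof}

\begin{theorem}\label{main}
Let $W$ have type $B_n$ or $D_n$, with $n\geq2$, and let $\mm$ be a maximal ideal of $\zed[q^{\pm1}]$, where $-q$ acts as the monodromy. Then $\sum_tH^{n-1-t}(F_P,\zed)_\mm\,z^t$ is the direct sum of the following graded modules.
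\begin{enumerate}
\item The module $O/I_n$, in degree $0$.
\item For each nonempty active $\lambda$, with smallest part $m_i$ and with $j=n-|\lambda|\ge0$, the module
\[\begin{cases}Y_\lambda&\text{if $j=0$,}\\
Y_\lambda(1+z)&\text{if $j>0$ and $\pi_i\mid g_j$,}\\
(V_\lambda/I_jV_\lambda)\,z^\beta(1+z)^{c-1}&\text{if $j>0$ and $\pi_i\nmid g_j$.}\end{cases}\]
\item In type $D$, the module $Y_\lambda$ for each $\lambda$ of size $n$, and $Y_\lambda z$ for each $\lambda$ of size $n-1$.
\item In type $D$ with $p=2$, the module $\F z^{\beta+1}(1+z)^{c-1}$ for each nonempty active $\lambda$ such that $n-|\lambda|$ is exceptional.
\item In type $D$ with $p=2$ and $n\equiv0$ or $1\pmod{m_1}$, the module $\F z^{\beta+\epsilon}(1+z)^{c-1}$ for each $\lambda$ which has $m_1$ as a part and satisfies $|\lambda|<n-m_1$. Here $\epsilon=1$ if $m_1\mid n$, and $\epsilon=0$ otherwise.
\end{enumerate}
The $\zed$-torsion in each of these modules is killed by $p$.
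\end{theorem}

\begin{proof}
Combine Propositions~\ref{fiber} and~\ref{real} with \eqref{typeA} and \eqref{koszul}. The summand $\lambda=\emptyset$ gives (1), and the type $A$ complex gives (3). The complex $Z_n$ gives (5), since $O/(\pi_1,2)=\F$ when $p=2$. The terms with $j=0$ give the first line of (2).

Let $\lambda$ be nonempty and active, with $j>0$. Write $V=V_\lambda$, with uniformizer $\varpi$. If $j$ is not exceptional, then $N_j\otimes V\simeq K(g_j)\otimes V$. If $j$ is exceptional, we use the resolution $N$ above. Its entries $\pi_1,U_1$ generate $\varpi V$, so a change of basis in degree $1$ gives
\[N_j\otimes V\simeq\big(K(g_j\varpi)\oplus K(\varpi)[1]\big)\otimes V.\]
The second term contributes (4). If $\pi_i\mid g_j$, the first term is $V\oplus V[1]$ in either case, which gives the second line of (2).

If $\pi_i\nmid g_j$, the first term is quasi-isomorphic to $V/I_jV$. To obtain the third line of (2), it suffices to show that $p\in I_jV$. Suppose that the type is $B$ or that $p$ is odd. Then $g_j$ is a product of distinct cyclotomic polynomials. If $\pi_l$ is among them for some $l>i$, then so is $\pi_i$. So either $g_j$ is a unit, or $i\geq2$ and $g_j$ divides $q^{m_{i-1}}-1$. Now \eqref{cong} applies.

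Suppose instead that the type is $D$ and $p=2$. If $m_1\nmid j$, then $g_j$ is a unit or $g_j\sim\pi_l$ for some $l\ne i$, and $\pi_l$ divides $2$ in $V$ by \eqref{cong}. If $m_1\mid j$, then $r(j)<i$, and $I_j$ contains $\phi_mg_j\sim q^{m_{r(j)}}-1$. Again \eqref{cong} applies.

Finally, $V_\lambda$ and $O/(g_n)$ are torsion-free over $\zed$. The torsion submodule of $O/g_n\mm$ is $g_nO/g_n\mm\cong\F$. All the other modules listed are killed by $p$.
\end{proof}

\begin{corollary}
Let $W$ have type $A$, $B$ or $D$. Then $H_*(F_P,\zed)$ has no element of order $p^2$, for any prime $p$. Equivalently, all nonzero invariant factors of the boundary maps in the non-crossing partition chain complex of \cite{BFW} are squarefree.
\end{corollary}

\begin{proof}
Type $A$ is due to Callegaro \cite{Ca06}, and also follows from \eqref{typeA}. For the other types use Theorem~\ref{main}, Remark~\ref{determine} and the universal coefficient theorem. The complex of \cite{BFW} consists of finitely generated free abelian groups, so its invariant factors greater than $1$ are those of the torsion of its homology.
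\end{proof}

\begin{example}
Let $W$ have type $D_4$ and let $\mm=(2,q+1)$, so that $m=1$ and $m_l=2^l$. The integer $4$ is exceptional, and (1) is $O/\phi_2\phi_4\mm$, with torsion $\zed/2$. The partition $(4)$ contributes $O/(\phi_4)$ to $H^2$ in both (2) and (3). The partition $(2,2)$ contributes $O/(\phi_2)$ to $H^0$ in (3). There are no other terms. Table~\ref{values} collects the results over all maximal ideals for some small groups, with $\zed_k$ denoting a cyclic group of order $k$.
\end{example}

\begin{table}[ht]
\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|ccccccc}
&$H^1$&$H^2$&$H^3$&$H^4$&$H^5$&$H^6$&$H^7$\\ \hline
$B_5$&$\zed$&$\zed$&$\zed\oplus\zed_2$&$\zed^5$&&&\\
$B_6$&$\zed$&$\zed$&$\zed^3\oplus\zed_2$&$\zed^5$&$\zed^9$&&\\
$B_7$&$\zed$&$\zed$&$\zed\oplus\zed_2$&$\zed\oplus\zed_2$&$\zed\oplus\zed_6$&$\zed^7$&\\
$B_8$&$\zed$&$\zed$&$\zed\oplus\zed_2$&$\zed^3\oplus\zed_2$&$\zed^3\oplus\zed_6$&$\zed^7\oplus\zed_3$&$\zed^{15}$\\ \hline
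$D_4$&$\zed^2$&$\zed^4$&$\zed^5\oplus\zed_2$&&&&\\
$D_5$&$0$&$\zed^2$&$\zed^4\oplus\zed_2$&$\zed^4$&&&\\
$D_6$&$0$&$\zed^2$&$\zed^4\oplus\zed_2^2$&$\zed^4\oplus\zed_2$&$\zed^7\oplus\zed_2$&&\\
$D_7$&$0$&$\zed^2$&$\zed_2^2$&$\zed^4$&$\zed^8\oplus\zed_2^3$&$\zed^6$&\\
$D_8$&$0$&$0$&$\zed_2^2$&$\zed^4$&$\zed^8\oplus\zed_2\oplus\zed_6$&$\zed^{10}\oplus\zed_3$&$\zed^{13}\oplus\zed_2$
\end{tabular}
\medskip
\caption{The groups $H^i(F_P,\zed)$ for $i\geq1$.}
\label{values}
\end{table}

\end{document}
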